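\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\SLC}{SL(2,\mathbb{C})}
\newcommand{\PSLC}{PSL(2,\mathbb{C})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}
\def\co{\colon\thinspace}

\begin{document}

\title[Periodic knots and unitary characters]{Periodic knot complements, canonical components, and unitary characters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We disprove two conjectures of Chinburg, Reid, and Stover. The first predicts that the canonical component of a hyperbolic knot in $S^3$ contains a curve of $SU(2)$ characters. We give infinitely many counterexamples, including an explicit knot for which no Galois conjugate of the canonical component contains a single $SU(2)$ character. The second predicts, from a condition on the Alexander polynomial, that the quaternion algebras of Dehn fillings ramify over infinitely many primes. The explicit knot meets that condition, and the quaternion algebra of each of its hyperbolic fillings is split.
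\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A \emph{canonical component} of a hyperbolic knot $K\subset S^3$ is an irreducible component of its $\SLC$ character variety that contains the character of a discrete faithful representation. It is a curve, and it carries the holonomies of all but finitely many Dehn fillings of $K$. A character is \emph{unitary} if it is the character of a representation into $SU(2)$. Kronheimer and Mrowka showed that every non-trivial knot has irreducible unitary characters (see \cite{KM}), but their argument does not say on which components these lie. Chinburg, Reid, and Stover conjectured that the canonical component of a hyperbolic knot always contains a real curve of unitary characters (see \cite[Conj 1.9]{CRS}).

The conjecture holds for two-bridge knots, whose hyperbolic cone structures deform through a Euclidean structure into spherical ones (see \cite{Porti}, \cite{Dix}). In general a canonical component need not be defined over $\Q$, so the conjecture also has a weaker reading, in which the unitary characters may lie on any Galois conjugate of the component. The theorem below refutes both readings.

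Call a link $L=J\cup A$ in $S^3$ \emph{admissible} if $J$ and $A$ are unknots with linking number $\pm1$. The $n$-fold cyclic cover of $S^3$ branched over $A$ is then $S^3$, and the preimage of $J$ is a knot, which we denote by $K_n(L)$. The two-bridge link $8^2_8$ of \cite{Rolfsen} is admissible and hyperbolic.

\begin{thm}\label{main1}
\begin{enumerate}
\item The knot $K_6(8^2_8)$ is hyperbolic. Its canonical components and their Galois conjugates contain no unitary characters.
\item Let $L$ be any admissible hyperbolic link. For all large $n$, the knot $K_n(L)$ is hyperbolic and its canonical components contain no irreducible unitary characters. For $L=8^2_8$, this holds for all $n\geq 6$.
\end{enumerate}
\end{thm}

A canonical component contains only finitely many reducible characters, so part (2) gives infinitely many counterexamples to the conjecture in its stronger reading.

The conjecture came from arithmetic. A closed hyperbolic 3-manifold $N$ has a trace field $k_N$ and a quaternion algebra $B_N$ over it, and the unitary conjugates of its holonomy correspond to the real places at which $B_N$ ramifies. For Dehn fillings of $K$, Chinburg, Reid, and Stover relate the finite ramification to the following condition on the Alexander polynomial:
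\begin{equation}\tag{$\star$}
\Q(w)=\Q(w+w^{-1})\quad\mbox{whenever}\quad\Delta_K(w^2)=0.
\end{equation}
They prove that $(\star)$ confines the finite ramification to places over finitely many rational primes (see \cite[Thm 1.2]{CRS}). They conjecture that infinitely many primes occur whenever $(\star)$ fails (see \cite[Conj 6.7]{CRS}), and Rouse confirmed this for the knot $7_4$ (see \cite{Rouse}). Our second theorem shows that this conjecture is false as well.

\begin{thm}\label{main2}
The knot $K_6(8^2_8)$ does not satisfy $(\star)$. Nevertheless, $B_N\cong M(2,k_N)$ for every hyperbolic Dehn filling $N$ of this knot. In particular, $\pi_1(N)$ is conjugate into $PSL(2,k_N)$.
\end{thm}

The starting point is an idea of Hoffman (see \cite[Lem 3.2]{Hoffman}). Since a meridian normally generates a knot group, it cannot be congruent to the identity modulo a prime in a discrete faithful integral representation. If it were, the congruence would spread to the whole group, and rescaling would then improve it without end. We run this descent at a real place, where ``congruent to the identity'' becomes ``a small rotation.'' The normal generator is the meridian of the axis $A$, and the symmetry of $K_n(L)$ forces it to be a rotation by $2\pi/n$ along the whole canonical component.

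In $\S$\ref{sect:background}, we describe the canonical components of periodic knots and recall what we need about quaternion algebras. In $\S$\ref{sect:reps}, we prove the descent lemma and an explicit version of it for $8^2_8$. Theorem \ref{main1} is proved in $\S$\ref{sect:proof1} and Theorem \ref{main2} in $\S$\ref{sect:proof2}. The scope of the examples is discussed in $\S$\ref{sect:remarks}.

\subsection{Acknowledgements}
Besides Hoffman's descent, the proofs use three earlier ideas. The description of the characters of a periodic knot through its quotient link is due to Hilden, Lozano, and Montesinos \cite{HLM} and to Paoluzzi and Porti \cite{PP}. The commutator estimate in Lemma \ref{lem:descent} is the classical one behind the theorems of Jordan and Zassenhaus. The polynomial in Lemma \ref{lem:riley} is a Riley polynomial \cite{Riley}, and we compute it along the Farey tessellation in the manner of Bowditch \cite{Bowditch}.

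\section{Background}\label{sect:background}

For a finitely generated group $\Gamma$, let $X(\Gamma)$ be the set of characters of representations $\Gamma\to\SLC$. It is an affine algebraic set defined over $\Q$, and its coordinate ring is generated by finitely many trace functions. The group $\Aut(\C)$ acts on it by $\chi\mapsto\sigma\circ\chi$, and the images of a component under this action are its \emph{Galois conjugates}. A character is reducible if and only if it takes the value 2 on the commutator subgroup, so reducibility is a closed condition. If $\Gamma$ is generated by $a$ and $b$, it is enough to test $aba^{-1}b^{-1}$. An irreducible representation is determined up to conjugacy by its character (see \cite[$\S$1]{CS} for these facts).

The holonomy of a hyperbolic knot complement has two lifts to $\SLC$ for each orientation. By work of Thurston, the character of each lift lies on exactly one component of the character variety, and that component is a curve (see \cite[Chapter 8]{Kapovich}). Everything below applies to each of these choices.

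\subsection{Periodic knots}\label{sect:periodic}

Let $L=J\cup A$ be admissible and let $G=\pi_1(S^3-L)$. Let $a$ be a meridian of $J$, let $b$ be a meridian of $A$, and let $\lambda$ be a longitude of $A$ commuting with $b$. Let $e\co G\to\Z$ be the homomorphism with $e(a)=0$ and $e(b)=1$, and put $G_n=e^{-1}(n\Z)$. The group of $K_n=K_n(L)$ is
$$\Gamma_n=G_n/\langle\langle b^n\rangle\rangle,$$
and $a$ represents a meridian of $K_n$. Linking number with $J$ kills $b^n$ and sends $a$ to $\pm1$, so it induces the abelianization of $\Gamma_n$.

\begin{prop}\label{prop:hyperbolic}
If $L$ is hyperbolic and $n\geq 6$, then $K_n$ is hyperbolic.
\end{prop}

\begin{proof}
Adams showed that every slope on a maximal cusp of an orientable hyperbolic 3-manifold has length greater than 1, unless the manifold is the figure 8 knot complement (see \cite{Adams}). So $b$ has length greater than 1 on some embedded cusp neighborhood of $A$. In the cover corresponding to $G_n$, the slope $b^n$ then has length greater than 6. By the Six Theorem of Agol and Lackenby, filling along such a slope gives an irreducible, boundary irreducible, atoroidal, and anannular manifold (see \cite{Agol}, \cite{Lackenby}, and \cite[Chapter 8]{Purcell}). This filling is the exterior of $K_n$, which is therefore hyperbolic by Thurston's theorem for Haken manifolds.
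\end{proof}

For $n\geq3$, define
$$Z_n=\{\chi\in X(G)\mid \chi(b)=2\cos(\pi/n)\}.$$
If the character of $\rho$ lies in $Z_n$, then $\rho(b^n)=-I$. Hence
$$\rho_n(\gamma)=(-1)^{e(\gamma)/n}\rho(\gamma),\qquad\gamma\in G_n,$$
defines a representation of $\Gamma_n$, and we obtain a regular map $\phi_n\co Z_n\to X(\Gamma_n)$. For every $\gamma\in G$, the trace of $\rho(\gamma^n)=\pm\rho_n(\gamma^n)$ is a monic polynomial of degree $n$ in $\tr\rho(\gamma)$. Thus $\phi_n$ is a finite map. In particular, it sends an irreducible closed set to an irreducible closed set of the same dimension.

The next proposition is essentially in \cite{HLM} and \cite{PP}. We prove it in the form that we need.

\begin{prop}\label{prop:extend}
Suppose that $n\geq3$ and that $K_n$ is hyperbolic.
\begin{enumerate}
\item Let $N$ be $S^3-K_n$ or one of its hyperbolic Dehn fillings. Every lift to $\SLC$ of the holonomy $\Gamma_n\to\pi_1(N)\to\PSLC$ has the form $\rho_n$, where the character of $\rho$ lies in $Z_n$.
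\item Every canonical component of $K_n$ has the form $\phi_n(Z)$, where $Z\subset Z_n$ is an irreducible curve.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The covering group $\Z/n\Z$ acts on the boundary torus of the exterior of $K_n$ by translations, so its action extends over any filling. It fixes the preimage of $A$ pointwise. By the Orbifold Theorem, such an action on $N$ preserves a complete hyperbolic metric (see \cite{BLP}, \cite{BP}). The quotient is a hyperbolic orbifold with cone angle $2\pi/n$ along $A$. Its holonomy gives a homomorphism $\bar\rho\co G\to\PSLC$ which restricts on $G_n$ to the holonomy of $N$, and for which $\bar\rho(b)$ is a rotation by $2\pi/n$.

The obstruction to lifting $\bar\rho$ lies in $H^2(S^3-L;\Z/2\Z)$. It is detected on the torus around $A$, since that torus generates the second homology. There it vanishes unless lifts of $\bar\rho(b)$ and $\bar\rho(\lambda)$ anticommute. This would force $\bar\rho(b)$ to have trace zero, which it does not. So $\bar\rho$ has a lift $\rho$. As $H_1(G)$ is free on $a$ and $b$, the signs of $\rho(a)$ and $\rho(b)$ can be chosen independently. Choose $\tr\rho(b)=2\cos(\pi/n)$. The two signs of $\rho(a)$ then give the two lifts on $\Gamma_n$.

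(2) Take $N=S^3-K_n$ and $\rho$ as in (1). The quotient orbifold has a torus cusp. By Thurston's Dehn filling theorem for orbifolds, the character of its holonomy lies in a non-constant continuous family of characters of the orbifold group (see \cite[Appendix B]{BP}). Throughout the family, $b$ has order $n$ and so remains a rotation by $2\pi/n$. Lifting the family shows that the character of $\rho$ lies on a component $Z$ of $Z_n$ of positive dimension. The set $\phi_n(Z)$ is closed and irreducible, has the same dimension as $Z$, and contains the character of $\rho_n$. It is therefore the canonical component through that character, and $Z$ is a curve.
\end{proof}

\subsection{Quaternion algebras}\label{sect:quaternion}

A reference for this subsection is \cite[Chapters 2 and 3]{MR}. Suppose that the traces of an irreducible representation into $\SLC$ generate a number field $k$. The $k$-span $B$ of its image is a quaternion algebra over $k$. For the holonomy of a closed hyperbolic 3-manifold $N$, these are $k_N$ and $B_N$. They do not depend on the signs of the lifted matrices.

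The algebra $B$ is \emph{ramified} at a place $v$ if $B\otimes_k k_v$ is a division algebra. If it is ramified nowhere, then $B\cong M(2,k)$, and the representation is conjugate into $SL(2,k)$. If it is ramified at a real place, then the corresponding Galois conjugate of the character is unitary.

Suppose that $v$ is finite and $D=B\otimes_k k_v$ is a division algebra. Elements of $D$ of norm one have integral traces. If $F\subset D$ is a quadratic extension of $k_v$, with conjugation $u\mapsto\bar u$ and norm $\Nm$, then
$$D=F\oplus Fj,\qquad ju=\bar uj,\qquad j^2=\theta\in k_v^*-\Nm(F^*).$$
The norm of $u+u'j$ is $\Nm(u)-\theta\Nm(u')$. If $F$ is unramified over $k_v$, then $\Nm(F^*)$ consists of the elements of even valuation.

\subsection{The link $8^2_8$}\label{sect:link}

This is the two-bridge link of slope $13/34$. Its components are unknotted. It is hyperbolic because $13\not\equiv\pm1 \pmod{34}$ (see \cite{Menasco}). Its group has the standard presentation
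$$G=\langle a,b\mid aW=Wa\rangle,\qquad W=b^{\epsilon_1}a^{\epsilon_2}b^{\epsilon_3}\cdots a^{\epsilon_{32}}b^{\epsilon_{33}},\qquad \epsilon_i=(-1)^{\lfloor 13i/34\rfloor}.$$
The signs $\epsilon_1,\epsilon_3,\dots,\epsilon_{33}$ are
$$+,-,-,+,-,+,+,-,+,-,+,+,-,+,-,-,+.$$
Their sum is 1, and this sum is the linking number. So the link is admissible. The signs $\epsilon_2,\epsilon_4,\dots,\epsilon_{32}$ are $+,-,+,-,-,+,-,+$, repeated twice. Abelianizing the Fox derivative $\partial W/\partial b$ gives the Alexander polynomial
\begin{equation}\label{eq:alexander}
\Delta_L(t,u)=1+(2-t-t^{-1})(2-u-u^{-1}).
\end{equation}

\section{Unitary representations of link groups}\label{sect:reps}

In this section, we show that a unitary representation of an admissible link is abelian as soon as $b$ is a small rotation. The first lemma applies to every admissible link. The other two show that for $8^2_8$, a rotation by $\pi/3$ is small enough. We identify $SU(2)$ with the unit quaternions.

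\begin{lem}\label{lem:descent}
For each admissible link $L$ there is $\varepsilon_L>0$ such that every representation $\rho\co G\to SU(2)$ with $|\rho(b)-1|<\varepsilon_L$ has abelian image.
\end{lem}

\begin{proof}
The quotient $G/\langle\langle b\rangle\rangle$ is the group of the unknot $J$. It is generated by $\lambda$, because the linking number is $\pm1$. So each element of a fixed finite generating set $S$ of $G$ can be written as
\begin{equation}\label{eq:word}
(\gamma_1b^{\pm1}\gamma_1^{-1})\cdots(\gamma_mb^{\pm1}\gamma_m^{-1})\,\lambda^l.
\end{equation}
Fix such expressions. Let $M\geq1$ bound the sum of the word lengths of $\gamma_1,\dots,\gamma_m$ in each of them, and put $\varepsilon_L=1/(2M)$.

Write $\beta=\rho(b)$ and $\varepsilon=|\beta-1|$, and define
$$f(\gamma)=|\rho(\gamma)\beta-\beta\rho(\gamma)|=|\rho(\gamma b\gamma^{-1})-\beta|,\qquad \delta=\max_{\gamma\in S}f(\gamma).$$
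Then $f(\gamma\gamma')\leq f(\gamma)+f(\gamma')$, $f(\gamma^{-1})=f(\gamma)$, and $f(\lambda)=0$. For $\beta'=\rho(\gamma b\gamma^{-1})$, the identity
$$\beta'\beta-\beta\beta'=(\beta'-\beta)(\beta-1)-(\beta-1)(\beta'-\beta)$$
gives $f(\gamma b\gamma^{-1})\leq2\varepsilon f(\gamma)$. Also, $f(\gamma)$ is at most $\delta$ times the word length of $\gamma$. Applying $f$ to \eqref{eq:word}, we get
$$\delta\leq 2M\varepsilon\delta.$$
If $\varepsilon<\varepsilon_L$, this forces $\delta=0$. Then $\beta$ is central in $\rho(G)$, and \eqref{eq:word} shows that $\rho(G)$ is generated by $\beta$ and $\rho(\lambda)$.
\end{proof}

\begin{rem}
In a division algebra over a $p$-adic field, the same argument gives $\delta\leq\varepsilon\delta$. The hypothesis then becomes a congruence modulo the maximal ideal, as in \cite[Lem 3.2]{Hoffman}.
\end{rem}

For the rest of this section, $L=8^2_8$. Given $\rho\co G\to\SLC$, put
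$$x=\tr\rho(a),\quad y=\tr\rho(b),\quad r=\tr\rho(ab),\quad s=\tr\rho(ab^{-1}),$$
and $g=\tr\rho(aba^{-1}b^{-1})-2$. The usual trace identities read
\begin{equation}\label{eq:traces}
xy=r+s,\qquad x^2+y^2=4+g+rs,
\end{equation}
and $\rho$ is irreducible if and only if $g\neq0$. Define
\begin{equation}\label{eq:R}
p=(1+g)r-s,\qquad R=(1+p^2)(1+grp)+gp^2(3+grp+gp^2).
\end{equation}
We also use $d=(r-s)/2$. By \eqref{eq:traces},
\begin{equation}\label{eq:d}
p=2d+gr,\qquad 4(d^2-g)=(4-x^2)(4-y^2).
\end{equation}
In particular,
\begin{equation}\label{eq:reducible}
R=1+(4-x^2)(4-y^2)\quad\mbox{when } g=0.
\end{equation}

\begin{lem}\label{lem:riley}
If $\rho\co G\to\SLC$ is irreducible, then $R=0$.
\end{lem}

\begin{proof}
Essential simple closed curves on the four-punctured bridge sphere are labeled by their slopes. The curves of slopes $1/0$ and $13/34$ bound disks in the two tangle complements. The first tangle group is free on $a$ and $b$, and in it the slopes $0/1$ and $1/1$ represent $ab$ and $ab^{-1}$, up to conjugacy and inversion (see \cite{LS}). Let $t_0,\dots,t_9$ be the traces of the curves of slopes
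$$\frac10,\ \frac11,\ \frac01,\ \frac12,\ \frac13,\ \frac25,\ \frac38,\ \frac5{13},\ \frac8{21},\ \frac{13}{34}.$$
Any three consecutive slopes span a Farey triangle. We have $t_0=2$, $t_1=s$, and $t_2=r$, so $t_1+t_2=xy$. The second tangle group is also free on a meridian of $J$ and a meridian of $A$, and the last Farey triangle plays the same role for it. Hence
\begin{equation}\label{eq:ends}
t_9=2,\qquad t_7+t_8=xy.
\end{equation}

A curve of even denominator separates the punctures on $J$ from those on $A$. A curve of odd denominator has one puncture of each kind on either side. The trace relation for the four-holed sphere (see \cite[$\S$5]{Goldman}) therefore gives
$$t_i+t_{i+3}+t_{i+1}t_{i+2}=\begin{cases}x^2+y^2&\mbox{if }3\mid i,\\ 2xy&\mbox{otherwise.}\end{cases}$$
Substituting \eqref{eq:traces} and $s=(1+g)r-p$, so that $xy=(2+g)r-p$, we find in turn
\begin{gather*}
t_3=2+g,\qquad t_4=r-p,\qquad t_5=(1+g)r+gp,\\
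t_6=2+gp^2,\qquad t_7=r-(1+2g)p-gp^2t_5.
\end{gather*}
Since $t_8=2xy-t_5-t_6t_7$ and $xy-t_5=r-(1+g)p$, we obtain
\begin{align*}
t_7+t_8-xy&=r-(1+g)p-(1+gp^2)t_7\\
&=gp\,\bigl(1+p(t_5-t_7)\bigr)\\
&=gp\,\bigl(1+grp+(1+3g)p^2+g(1+g)rp^3+g^2p^4\bigr)=gpR.
\end{align*}
Thus $gpR=0$ by \eqref{eq:ends}, and $g\neq0$ by hypothesis. If $p=0$, the recursion gives $t_5=s$, $t_6=2$, $t_7=r$, $t_8=s$, and $t_9=2+g$, contradicting \eqref{eq:ends}. So $R=0$.
\end{proof}

\begin{lem}\label{lem:positive}
Every representation $\rho\co G\to SU(2)$ with $y^2\geq3$ has abelian image.
\end{lem}

\begin{proof}
A non-abelian unitary representation is irreducible, so suppose that $g\neq0$. We show that $R>0$, contradicting Lemma \ref{lem:riley}.

All the traces are real. Since $0\leq4-x^2\leq4$ and $0\leq 4-y^2\leq1$, equation \eqref{eq:d} gives $d^2\leq1+g$. Put
$$\xi=p^2,\qquad \eta=|p|\sqrt{1+g}.$$
Then $dp\leq\eta$ and $gp^2=\eta^2-\xi$. By \eqref{eq:d} we also have $grp=p^2-2dp$. Therefore,
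\begin{align*}
R&=(1-2dp+p^2)\bigl(1+(1+g)p^2\bigr)+2gp^2+g^2p^4\\
&\geq(1-2\eta+\xi)(1+\eta^2)+2(\eta^2-\xi)+(\eta^2-\xi)^2\\
&=\xi^2-(1+\eta^2)\xi+(1-\eta+\eta^2)^2\\
&=\Bigl(\xi-\frac{1+\eta^2}{2}\Bigr)^2+\frac{(1-\eta)^2(3-2\eta+3\eta^2)}{4}.
\end{align*}
Both summands are non-negative, and they vanish together only if $\xi=\eta=1$. In that case $p^2=1$ and $gp^2=0$, contrary to $g\neq0$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sect:proof1}

We transfer the results of $\S$\ref{sect:reps} from the link to the knots $K_n$. The two propositions below are used again in the proof of Theorem \ref{main2}.

\begin{prop}\label{prop:nounitary}
Let $L$ be admissible and $n\geq 3$. Suppose that $n>\pi/\varepsilon_L$, or that $L=8^2_8$ and $n\geq6$. Then $\phi_n(Z_n)$ contains no irreducible unitary character.
\end{prop}

\begin{proof}
Suppose that the character of $\rho$ lies in $Z_n$ and that the character of $\rho_n$ is irreducible and unitary. Then $\rho(G_n)$ fixes a point of $\Hth$. It fixes only one. Otherwise it would fix a geodesic pointwise, and an endpoint of that geodesic would give a common eigenvector. Since $G_n$ is normal in $G$, the whole group $\rho(G)$ fixes this point. So after conjugation, $\rho$ is a non-abelian representation into $SU(2)$.

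The eigenvalues of $\rho(b)$ are $e^{\pm i\pi/n}$, so $|\rho(b)-1|<\pi/n$. In the first case, this contradicts Lemma \ref{lem:descent}. In the second case, $y^2=4\cos^2(\pi/n)\geq3$, which contradicts Lemma \ref{lem:positive}.
\end{proof}

The period 6 is special because every elliptic element of order 6 is a rotation by $\pi/3$.

\begin{prop}\label{prop:galois}
If $Z\subset Z_6$ is closed and irreducible and $\sigma\in\Aut(\C)$, then $\sigma(\phi_6(Z))=\phi_6(Z')$ for some closed irreducible $Z'\subset Z_6$. In particular, $\phi_6(Z_6)$ is invariant under $\Aut(\C)$.
\end{prop}

\begin{proof}
The characters in $\sigma(Z)$ take the value $\sigma(\sqrt3)=\pm\sqrt3$ on $b$. If the sign is positive, let $Z'=\sigma(Z)$. If it is negative, let $Z'$ be obtained from $\sigma(Z)$ by multiplying each character by $(-1)^e$. This does not change the restrictions to $G_6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
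The knots in question are hyperbolic by Proposition \ref{prop:hyperbolic}. Their canonical components lie in $\phi_n(Z_n)$ by Proposition \ref{prop:extend}. So part (2) follows from Proposition \ref{prop:nounitary}. The complement of $K_n$ has an isometry of order $n$, and each hyperbolic knot complement has a finite isometry group. Hence the $K_n$ include infinitely many distinct knots.

For part (1), let $L=8^2_8$, and let $C$ be a Galois conjugate of a canonical component of $K_6$. By Propositions \ref{prop:extend} and \ref{prop:galois}, $C=\phi_6(Z)$ for an irreducible curve $Z\subset Z_6$. By Proposition \ref{prop:nounitary}, $C$ contains no irreducible unitary character.

It remains to consider reducible characters. Since $C$ contains an irreducible character, so does $Z$. The irreducible characters are therefore Zariski dense in $Z$, and Lemma \ref{lem:riley} shows that $R$ vanishes on all of $Z$. Suppose that $\chi\in Z$ and that $\phi_6(\chi)$ is reducible. The element $aba^{-1}b^{-1}$ has linking number zero with both $A$ and $J$, so it represents an element of the commutator subgroup of $\Gamma_6$. Hence $g=0$ at $\chi$. As $y^2=3$, equation \eqref{eq:reducible} gives $x^2=5$. But $x$ is the value of $\phi_6(\chi)$ on a meridian of $K_6$, and a unitary character takes values in $[-2,2]$. So $\phi_6(\chi)$ is not unitary.
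\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sect:proof2}

Throughout this section, $L=8^2_8$. The real places were handled in $\S$\ref{sect:proof1}. At a finite place, we reduce the equation $R=0$ modulo the prime and compare valuations.

\begin{lem}\label{lem:finite}
Suppose that the character of $\rho$ lies in $Z_6$, that $\rho_6$ is irreducible, and that the traces of $\rho_6$ generate a number field $k$. Then the quaternion algebra $B$ of $\rho_6$ is unramified at every finite place of $k$.
\end{lem}

\begin{proof}
The algebra $B$ is the $k$-span of $\rho(G_6)$. It contains $\alpha=\rho(a)$ and is normalized by $\beta=\rho(b)$. By the Skolem--Noether theorem, conjugation by $\beta$ agrees on $B$ with conjugation by an element of $B^*$. Since $B$ spans $M(2,\C)$ over $\C$, that element is $c\beta$ for some $c\in\C^*$. Its trace $c\sqrt3$ lies in $k^*$, so $\sqrt3\beta\in B$. Hence $B$ contains
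$$\omega=\beta^2=\sqrt3\beta-1,\qquad\mbox{which satisfies}\qquad\omega^2-\omega+1=0.$$
Taking traces in $B$ and using \eqref{eq:traces}, we see that $x$, $g$, $\sqrt3r$, $\sqrt3s$, and $\sqrt3p$ all lie in $k$. Since $\rho$ is irreducible, $g\neq0$, and $R=0$ by Lemma \ref{lem:riley}.

Assume that $D=B\otimes_kk_v$ is a division algebra for some finite place $v$. Normalize the valuation so that $v(k_v^*)=\Z$, and extend it to an algebraic closure. The matrices $\alpha\beta\alpha^{-1}\beta^{-1}$, $(\alpha\beta)^2$, and $(\alpha\beta^{-1})^2$ are elements of $B$ of norm one. Their traces $2+g$, $r^2-2$, and $s^2-2$ are therefore integral at $v$. So $g$, $r$, $s$, and $p$ are integral at $v$.

The subalgebra $F=k_v[\omega]$ of $D$ is a quadratic field extension of $k_v$. Thus $-3$ is not a square in $k_v$, and $F=k_v(\sqrt{-3})$. In the notation of $\S$\ref{sect:quaternion}, write $\alpha=u+u'j$, where $\Nm(u)-\theta\Nm(u')=1$. Conjugation by $\beta$ is conjugation by $1+\omega$. It fixes $F$ and multiplies $j$ by $(1+\omega)/(1+\bar\omega)=\omega$. Hence
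$$2+g=\tr\bigl((u+u'j)(\bar u-\omega u'j)\bigr)=2\Nm(u)-\theta\Nm(u')=2+\theta\Nm(u').$$
So $g$ is not a norm from $F$. There are two cases.

\textbf{Case 1: $F$ is ramified over $k_v$.}
The minimal polynomial of $\omega$ has discriminant $-3$, so $v$ lies over 3. The residue characteristic is then odd, so $v(3)$ must be odd. Since $\sqrt3p\in k$, either $p=0$ or $v(p)\in\frac12+\Z$. As $p$ is integral, $v(p)>0$. By \eqref{eq:R}, $v(R-1)>0$, which contradicts $R=0$.

\textbf{Case 2: $F$ is unramified over $k_v$.}
Here $v(g)$ is odd, and so it is positive. The equation $R=0$ reads
\begin{equation}\label{eq:balance}
(1+p^2)(1+grp)=-gp^2(3+grp+gp^2).
\end{equation}
The factor $1+grp$ is a unit. Hence $v(1+p^2)>0$, and $p$ is a unit.

If $v$ lies over 3, then Hensel's lemma shows that $-p^2$ is a square in $k_v$. Then $-3=(\sqrt3p)^2/(-p^2)$ is a square in $k_v$, which is a contradiction.

If $v$ does not lie over 3, then $3+grp+gp^2$ is a unit. By \eqref{eq:balance}, $v(1+p^2)=v(g)$ is odd. On the other hand,
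$$1+p^2=\Nm\Bigl(1+\frac{\sqrt3p}{\sqrt{-3}}\Bigr)$$
has even valuation. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Murasugi's formula states that, up to units,
\begin{equation}\label{eq:murasugi}
\Delta_{K_n}(t)=\Delta_J(t)\prod_{l=1}^{n-1}\Delta_L(t,e^{2\pi il/n})
\end{equation}
(see \cite{Murasugi}). Together with \eqref{eq:alexander}, it gives
$$\Delta_{K_6}(t)=(t^2-3t+1)^2(3t^2-7t+3)^2(4t^2-9t+4).$$
If $w^2$ is a root of $3t^2-7t+3$, then $(w+w^{-1})^2=13/3$ and $(w-w^{-1})^2=1/3$. So $\Q(w)$ contains $\sqrt3$, while $\Q(w+w^{-1})=\Q(\sqrt{39})$ does not. Thus $(\star)$ fails.

Let $N$ be a hyperbolic Dehn filling of $K_6$. By Proposition \ref{prop:extend}, its holonomy lifts to an irreducible representation $\rho_6$ of $\Gamma_6$, where the character of $\rho$ lies in $Z_6$. The trace field of $\rho_6$ is the number field $k_N$, and its quaternion algebra is $B_N$. By Lemma \ref{lem:finite}, $B_N$ is unramified at the finite places.

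If $B_N$ were ramified at a real place, then some Galois conjugate of the character of $\rho_6$ would be irreducible and unitary. That conjugate lies in $\phi_6(Z_6)$ by Proposition \ref{prop:galois}, contradicting Proposition \ref{prop:nounitary}. So $B_N$ is ramified nowhere, and $B_N\cong M(2,k_N)$.
\end{proof}

\section{Further Remarks}\label{sect:remarks}

Theorem \ref{main1}(2) also produces counterexamples with trivial Alexander polynomial. Kawauchi's almost identical imitations of the Hopf link include hyperbolic links $L$ with unknotted components, linking number $\pm1$, and $\Delta_L=1$ (see \cite{Kawauchi}). By \eqref{eq:murasugi}, every $K_n(L)$ then has $\Delta_{K_n}=1$.

Part (2) of that theorem makes no claim about Galois conjugates. For $n>6$, conjugation can replace the rotation angle $2\pi/n$ by a much larger one, and the lemmas of $\S$\ref{sect:reps} no longer apply. So we obtain infinitely many counterexamples to the stronger reading of \cite[Conj 1.9]{CRS}, and one to the weaker reading. All of them are periodic, and the method says nothing about knots without symmetry.

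Finally, the proof of Theorem \ref{main1} explains why the failure of $(\star)$ has no effect in Theorem \ref{main2}. Every reducible character on a canonical component of $K_6(8^2_8)$ has $x^2=5$, and so corresponds to a root of $t^2-3t+1$. The factor $3t^2-7t+3$, which violates $(\star)$, belongs to the quotient knot $K_3(8^2_8)$ and is not seen on the canonical component. Our example therefore leaves open the variant of \cite[Conj 6.7]{CRS} in which a root violating $(\star)$ is assumed to occur on the canonical component.

\end{document}
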